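\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\chit}{\chi_{\mathrm{top}}}

\begin{document}

\title{Perverse Curves and Coherent Cohomology}
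\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruddat's theorem on the perverse curves in a Batyrev mirror pair of Calabi-Yau threefolds. Their Hodge numbers are the dimensions of the cohomology groups of one coherent sheaf. The three parts of the theorem come from three ways of computing its Euler characteristic.
\end{abstract}

\maketitle

\section*{Introduction}
Mirrors of curves of genus at least two have been studied in \cite{Se11}, \cite{Ef12}, \cite{GKR17}. In the approach of Gross, Katzarkov and Ruddat \cite{GKR17}, the mirror is a \emph{perverse curve}: a curve $Z$, in general reducible, equipped with a perverse sheaf $\shF_Z$ that underlies a cohomological mixed Hodge complex. Its Hodge numbers and its Euler number are
$$h^{p,q}(Z,\shF_Z)=\dim\Gr_F^p\HH^{p+q}(Z,\shF_Z\otimes\CC),\qquad
\chit(Z,\shF_Z)=\sum_{p,q}(-1)^{p+q}h^{p,q}(Z,\shF_Z).$$

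Ruddat \cite{Ru17} found mirror pairs of perverse curves inside the Calabi-Yau threefolds of Batyrev \cite{Ba94}. Let $\Xi,\check\Xi$ be polar dual reflexive polytopes of dimension four, and let $\PP$ be any maximal projective crepant partial (MPCP) resolution of the toric variety of $\Xi$. Write $X_0$ for the toric boundary of $\PP$, choose general anticanonical hypersurfaces $X_1,X_2$, and let $\shX$ be the pencil spanned by $X_0$ and $X_1$. The pencil spanned by $X_0$ and $X_2$ cuts out on $X_1$ a family of surfaces that degenerates to $D_0=X_0\cap X_1$. After a small resolution of the total space, its vanishing cycles give a perverse curve $(Z,\shF_Z)$ with $Z=\Sing D_0$. The objects obtained in the same way from $\check\Xi$ carry a check.

Let $\Gamma$ be the $1$-skeleton of the dual intersection complex of $D_0$. It has $v$ vertices, one for each component of $D_0$, and $e$ edges, one for each component of $Z$. Write $n$ for the number of triple points and $g$ for the total genus of the components of $Z$. The purpose of this note is a simple proof of the following result.

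\begin{theorem}[{\cite[Thm.~2]{Ru17}}]\label{main}
In this situation:
\begin{enumerate}
\item $\chit(Z,\shF_Z)$ is the Euler number of a general member of $\shX$.
\item With $b_1$ denoting the first Betti number,
\begin{align*}
h^{1,0}(Z,\shF_Z)=h^{0,1}(Z,\shF_Z)&=n+g-b_1(\Gamma)=v-1+n+g-e,\\
h^{0,0}(Z,\shF_Z)=h^{1,1}(Z,\shF_Z)&=e-b_1(\Gamma)=v-1.
\end{align*}
\item $h^{p,q}(Z,\shF_Z)=h^{1-p,q}(\check Z,\shF_{\check Z})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The three parts are Theorems~\ref{part1}, \ref{part2} and \ref{part3} in \S\ref{S-proof}.
\end{proof}

The idea is to work with the coherent sheaf $\shK=\shO_{D^1}/\shO_{D_0}$, where $D^1$ is the normalization of $D_0$. It plays the role of the structure sheaf of the perverse curve, in that $h^{0,q}=h^{1,1-q}=h^q(\shK)$. A Koszul complex shows that $h^0(\shK)=v-1$, so only $\chi(\shK)$ remains to be found. Computing it on the threefold $X_1$, on the curve $Z$ and on the toric divisors of $\PP$ gives
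$$\chi(\shK)=\tfrac12\chit(X_1),\qquad \chi(\shK)=e-g-n,\qquad \chi(\shK)=v-\check v.$$
These identities yield (1), (2) and (3) respectively.

The only earlier proof we know is the one in \cite[\S2.2]{Ru17}. It obtains (2) from the weight spectral sequence of the nearby fibre and a Lefschetz theorem for complete intersections in tori. For (1) and (3) it decomposes the components of $Z$ into pairs of pants and counts the pieces through the triangulations of both polytopes. It then applies Batyrev's formula for the Euler number, Pick's theorem and the Euler relation for $\partial\Xi$. We need none of these steps, and we use no known formula for the Hodge numbers of $X_1$. From mixed Hodge theory we take only the complex that defines $\shF_Z$ and the degeneration of its Hodge spectral sequence. Our one vanishing theorem is a textbook fact about toric line bundles, whose short proof is included.

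Several ingredients have appeared before. Proposition~\ref{hodge} recasts computations of \cite[\S1.3, \S1.4]{Ru17}; we prove it directly. The use of Koszul complexes with toric vanishing, and the idea of testing mirror symmetry on $\chi(\Omega^1)$, are taken from Batyrev and Borisov \cite[\S3, \S6, \S7]{BB96}, who build on Khovanskii \cite{Kh77}. The coherent cohomology of the toric divisors of $X_1$ is well known; see \cite{BLMSS17}, where unions of such divisors are treated by the Mayer--Vietoris resolution. Our contribution is the observation that $\shK$ reduces all of Theorem~\ref{main} to computations of this kind.

\begin{examples}\label{examples}
For the quintic, $(v,\check v)=(5,105)$, so $h^{0,0}=4$ and $h^{1,0}=104$, as in \cite{Ru17}. For the resolved octic in $\PP(1,1,2,2,2)$, $(v,\check v)=(6,90)$, so $h^{0,0}=5$ and $h^{1,0}=89$. See \S\ref{appendix}.
\end{examples}

\section{A coherent sheaf from a normal crossing degeneration of surfaces}

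\subsection{The sheaf $\shK$}
Let $D_0$ be a simple normal crossing surface with projective components $D_1,\dots,D_v$ and singular locus $Z$. Define $e,g,n$ as above. Let $D^k$ be the disjoint union of the $k$-fold intersections of components. Thus $D^2$ consists of $e$ smooth curves of total genus $g$, and $D^3$ consists of $n$ points. We regard sheaves on $D^k$ as sheaves on $D_0$ by pushing them forward.

The alternating restriction maps form the Mayer--Vietoris sequence
$$0\to\shO_{D_0}\to\shO_{D^1}\to\shO_{D^2}\xrightarrow{\ \delta\ }\shO_{D^3}\to0,
\qquad \delta(\alpha)_{ijk}=\alpha_{jk}-\alpha_{ik}+\alpha_{ij}\quad(i<j<k).$$
It is exact: in local coordinates, the part belonging to a given monomial is the augmented cochain complex of the simplex whose vertices are the components on which the monomial is non-zero. Setting $\shK=\ker\delta$ splits it into
\begin{gather}
0\to\shO_{D_0}\to\shO_{D^1}\to\shK\to0,\label{K-surface}\\
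0\to\shK\to\shO_{D^2}\to\shO_{D^3}\to0.\label{K-curve}
\end{gather}
In particular,
\begin{equation}\label{chiK}
\chi(\shK)=\chi(\shO_{D^1})-\chi(\shO_{D_0})=e-g-n.
\end{equation}

\subsection{Hodge numbers}\label{S-hodge}
Suppose that $D_0$ is the scheme-theoretic fibre over $0$ of a proper map $t:\shD\to\DD$ from a smooth threefold to a disc, and that the other fibres are smooth. We recall the complex that defines the Hodge numbers of $(Z,\shF_Z)$; see \cite{St76}, \cite[Ch.~11]{PS08} and, for the conventions, \cite[\S1]{Ru17}.

Let $W_k\subset\Omega^m_\shD(\log D_0)$ be the subsheaf generated by forms with at most $k$ logarithmic factors. The Poincar\'e residue identifies $W_k/W_{k-1}$ with $\Omega^{m-k}_{D^k}$ for $k\ge1$. The nearby cycles are represented by Steenbrink's double complex $\Omega_\shD^{p+q+1}(\log D_0)/W_q$, where $p,q\ge0$, with differentials $d$ and $\dlog t\,\wedge$. Its subcomplex $W_{q+1}/W_q$ represents the constant sheaf of $D_0$. The quotient
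$$\bar A^{p,q}=\Omega_\shD^{p+q+1}(\log D_0)/W_{q+1}$$
represents the vanishing cycles. Then $\shF_Z\otimes\CC$ is the shifted total complex $\bar A^\bullet[1]$, and $F^k$ consists of the terms with $p\ge k+1$. As for every mixed Hodge complex, the spectral sequence of $F$ degenerates at $E_1$ \cite[Scholie~8.1.9]{De74}. That is,
\begin{equation}\label{E1}
h^{p,q}(Z,\shF_Z)=\dim\HH^q(Z,\bar A^{p+1,\bullet}).
\end{equation}

\begin{proposition}\label{hodge}
For $q=0,1$ we have $h^{0,q}(Z,\shF_Z)=h^{1,1-q}(Z,\shF_Z)=h^q(\shK)$, and all other Hodge numbers vanish. In particular, $\chit(Z,\shF_Z)=2\chi(\shK)$.
\end{proposition}

\begin{proof}
The only terms of $\bar A$ that can be non-zero are $\bar A^{1,0}=\shO_{D^2}$, $\bar A^{1,1}=\shO_{D^3}$ and $\bar A^{2,0}=W_3/W_1$. The last one is an extension
\begin{equation}\label{A20}
0\to\Omega^1_{D^2}\to\bar A^{2,0}\to\shO_{D^3}\to0.
\end{equation}
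Near a point $x\in D_i\cap D_j\cap D_k$ with $i<j<k$, choose coordinates with $t=z_iz_jz_k$. Wedging with $\dlog t=\dlog z_i+\dlog z_j+\dlog z_k$ gives the map $\delta:\bar A^{1,0}\to\bar A^{1,1}$. By \eqref{K-curve} and \eqref{E1}, we get $h^{0,q}=h^q(\shK)$ and $h^{1,q}=h^q(\bar A^{2,0})$.

Let $r$ be the rank of the map $\CC^e\to\CC^n$ induced by $\delta$ on global sections. Then \eqref{K-curve} gives
$$h^0(\shK)=e-r,\qquad h^1(\shK)=g+n-r.$$
The connecting map $\CC^n\to H^1(\Omega^1_{D^2})=\CC^e$ of \eqref{A20} is the transpose of this map. Indeed, the basis vector of $x$ lifts near $x$ to $\dlog z_i\wedge\dlog z_j\wedge\dlog z_k$. Along $D_j\cap D_k$, $D_i\cap D_k$ and $D_i\cap D_j$, this form has the Poincar\'e residues $\dlog z_i$, $-\dlog z_j$ and $\dlog z_k$. On a compact curve $C$, the class in $H^1(\Omega^1_C)=\CC$ of a principal part is its residue, so we recover the signs $1,-1,1$ of $\delta$. Hence the connecting map has rank $r$, and
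\[
h^1(\bar A^{2,0})=e-r,\qquad h^0(\bar A^{2,0})=g+n-r.\qedhere
\]
\end{proof}

\section{From toric line bundles to mirror duality}

\subsection{The Batyrev setting}
Let $M,N$ be dual lattices of rank four with $\Xi\subset M_\RR$ and $\check\Xi\subset N_\RR$. A proper face $F$ of $\Xi$ has the dual face
$$\check F=\{u\in\check\Xi\mid\langle x,u\rangle=-1\text{ for all }x\in F\}$$
of dimension $3-\dim F$. We write $\ell^*(F)$ for the number of lattice points in the relative interior of a polytope $F$, so that $\ell^*=1$ for a lattice point. Let $b$ and $\check b$ be the numbers of lattice points on $\partial\Xi$ and $\partial\check\Xi$.

We recall the basic properties of $\PP$, see \cite{Ba94}. Its fan consists of the cones over a triangulation of $\partial\check\Xi$ that uses every lattice point. So $X_0$ is a sum of toric divisors $B_u$, one for each $u\in\partial\check\Xi\cap N$. The line bundle $\shL=\shO_\PP(X_0)$ is globally generated with polytope $\Xi$. The polytope of $\shL|_{B_u}$ is, up to translation, the face $F$ for which $u$ lies in the relative interior of $\check F$. Lattice triangles with no lattice points besides their vertices are unimodular, and the facets of $\check\Xi$ have lattice distance one from the origin. Therefore, away from the torus fixed points, $\PP$ is smooth and $X_0$ has simple normal crossings.

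By Bertini's theorem, $X_1$, $X_2$ and $X_1\cap X_2$ are transverse to all torus orbits; in particular they miss the fixed points. So $X_1$ is smooth with trivial canonical bundle, $D_0$ is a simple normal crossing divisor in it, and
\begin{equation}\label{D1}
D^1=\coprod_u\,(B_u\cap X_1).
\end{equation}
The smooth surfaces $B_u\cap X_1$ may be empty or disconnected.

Let $f_i$ be an equation of $X_i$. The family $\{f_0+tf_2=0\}\subset X_1\times\DD$ over a small disc is as in \S\ref{S-hodge}, except for a node $z_1z_2+tw=0$ at each point of $Z\cap X_2$. None of these is a triple point. The sheaf $\shF_Z$ is defined on a small resolution, which locally blows up one branch of $D_0$, say $z_1=t=0$. In one chart of this blow-up, $t$ is a coordinate. The other has coordinates $z_1,s,w$ with $t=z_1s$, so its double curve is still the $w$-axis. Thus the resolution does not change $D^2$, $D^3$ or $\delta$, and hence does not change $\shK$. We may therefore use Proposition~\ref{hodge} together with \eqref{K-surface} and \eqref{chiK} for the surface $D_0=X_0\cap X_1$ itself.

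We need the following standard fact, cf.\ \cite[Thm.~2.5]{BB96}.

\begin{lemma}\label{vanishing}
Let $L$ be a globally generated line bundle with polytope $F$ on a complete toric variety. Then $h^i(L^{-1})=\ell^*(F)$ for $i=\dim F$, and $h^i(L^{-1})=0$ otherwise. In particular, the structure sheaf has no higher cohomology.
\end{lemma}

\begin{proof}
Let $V$ be the real vector space containing the fan. For a line bundle with support function $\psi$, the part of weight $m$ in $H^i$ is $H^i(V,V\setminus C;\CC)$, where $C=\{u\mid\langle m,u\rangle\ge\psi(u)\}$; see \cite[\S3.5]{Fu93}. For $L^{-1}$ we have $\psi(u)=-\min_{x\in F}\langle x,u\rangle$, so $C$ is the convex cone dual to $F+m$. If $-m$ lies in the relative interior of $F$, then $C$ is a linear subspace of codimension $\dim F$ and contributes one dimension in that degree. Otherwise there is $c\in C$ with $-c\notin C$. Then $V\setminus C$ is star-shaped about $-c$, and there is no contribution.
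\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{S-proof}

\begin{lemma}\label{D0}
We have $h^0(\shO_{D_0})=1$, $h^1(\shO_{D_0})=0$ and $\chi(\shO_{D_0})=b$.
\end{lemma}

\begin{proof}
The ideal sheaf $\shI\subset\shO_\PP$ of $D_0=X_0\cap X_1$ has the Koszul resolution
$$0\to\shL^{-2}\to\shL^{-1}\oplus\shL^{-1}\to\shI\to0.$$
By reflexivity, the interior lattice points of $k\Xi$ are the lattice points of $(k-1)\Xi$ for $k\ge1$. By Lemma~\ref{vanishing}, $\shL^{-1}$ and $\shL^{-2}$ therefore have cohomology only in degree four, of dimensions $1$ and $b+1$. Thus $H^i(\shI)=0$ for $i\le2$, and so $H^i(\shO_{D_0})=H^i(\shO_\PP)$ for $i\le1$. Finally, $\chi(\shO_{D_0})=1-2+(b+1)=b$.
\end{proof}

\begin{theorem}\label{part2}
The Hodge numbers of $(Z,\shF_Z)$ are
$$h^{0,0}=h^{1,1}=v-1=e-b_1(\Gamma),\qquad h^{1,0}=h^{0,1}=v-1+n+g-e=n+g-b_1(\Gamma).$$
\end{theorem}

\begin{proof}
Lemma~\ref{D0} and \eqref{K-surface} give $h^0(\shK)=v-1$. Then \eqref{chiK} gives $h^1(\shK)=v-1+n+g-e$. Since $h^0(\shO_{D_0})=1$, the graph $\Gamma$ is connected and $b_1(\Gamma)=e-v+1$. Now apply Proposition~\ref{hodge}.
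\end{proof}

\begin{theorem}\label{part1}
A general member of $\shX$ has Euler number $\chit(Z,\shF_Z)$.
\end{theorem}

\begin{proof}
The smooth members of $\shX$ are diffeomorphic to one another, so it suffices to treat $X=X_1$. Serre duality gives $\chi(\Omega_X^{3-p})=-\chi(\Omega^p_X)$. As $\Omega^3_X\cong\shO_X$, we find
$$\chi(\shO_X)=0,\qquad \chit(X)=\sum_p(-1)^p\chi(\Omega^p_X)=-2\chi(\Omega^1_X).$$
The invariant forms on the torus trivialize $\Omega^1_\PP(\log X_0)$ near $X$, and $X$ is transverse to the strata of $X_0$. So the logarithmic conormal sequence, the ideal sequence of $D_0$ and the residue sequence read
\begin{gather*}
0\to\shO_X(-D_0)\to\shO_X^{\oplus4}\to\Omega^1_X(\log D_0)\to0,\\
0\to\shO_X(-D_0)\to\shO_X\to\shO_{D_0}\to0,\\
0\to\Omega^1_X\to\Omega^1_X(\log D_0)\to\shO_{D^1}\to0.
\end{gather*}
Since $\chi(\shO_X)=0$, the first two give $\chi(\Omega^1_X(\log D_0))=\chi(\shO_{D_0})$. The third then gives $\chi(\Omega^1_X)=\chi(\shO_{D_0})-\chi(\shO_{D^1})=-\chi(\shK)$. Hence $\chit(X)=2\chi(\shK)$, which is $\chit(Z,\shF_Z)$ by Proposition~\ref{hodge}.
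\end{proof}

\begin{theorem}\label{part3}
We have $\chi(\shK)=v-\check v$ and $h^{p,q}(Z,\shF_Z)=h^{1-p,q}(\check Z,\shF_{\check Z})$.
\end{theorem}

\begin{proof}
For $0\le i\le3$ set
$$a_i=\sum_{\substack{F\subset\Xi\\ \dim F=i}}\ell^*(F)\,\ell^*(\check F).$$
Exchanging $\Xi$ and $\check\Xi$ exchanges $a_i$ and $a_{3-i}$. Let $B=\coprod_uB_u$. By \eqref{D1}, multiplication by $f_1$ gives an exact sequence
$$0\to\shL^{-1}|_B\to\shO_B\to\shO_{D^1}\to0.$$
Each proper face $F$ occurs as the polytope of $\shL|_{B_u}$ for the $\ell^*(\check F)$ lattice points $u$ in the relative interior of $\check F$. So Lemma~\ref{vanishing} gives $h^i(\shL^{-1}|_B)=a_i$. Also $h^0(\shO_B)=\check b$, and $\shO_B$ has no higher cohomology. The long exact sequence yields
$$v=h^0(\shO_{D^1})=\check b-a_0+a_1,\qquad \chi(\shO_{D^1})=\check b-a_0+a_1-a_2+a_3.$$
The first formula, applied to the mirror, says that $\check v=b-a_3+a_2$. By \eqref{chiK} and Lemma~\ref{D0},
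$$\chi(\shK)=\chi(\shO_{D^1})-b=(\check b-a_0+a_1)-(b-a_3+a_2)=v-\check v.$$
Since $h^0(\shK)=v-1$, it follows that $h^1(\shK)=\check v-1$. By Proposition~\ref{hodge}, the Hodge diamond of $(Z,\shF_Z)$ is
$$\begin{array}{ccc}&v-1&\\ \check v-1&&\check v-1\\ &v-1&\end{array}$$
and that of $(\check Z,\shF_{\check Z})$ is the same with $v$ and $\check v$ exchanged.
\end{proof}

\begin{remark}
In this notation, Batyrev's formulas \cite[\S4]{Ba94}, which were not used above, read $h^{1,1}(X_1)=v-4$ and $h^{2,1}(X_1)=\check v-4$. Hence
$$h^{0,0}(Z,\shF_Z)=h^{1,1}(X_1)+3,\qquad h^{1,0}(Z,\shF_Z)=h^{2,1}(X_1)+3.$$
\end{remark}

\section{Appendix}\label{appendix}
We work out Examples~\ref{examples} and compare the three expressions for $\chi(\shK)$.

For the quintic, $\check b=5$, $b=125$ and $(a_0,a_1,a_2,a_3)=(0,0,0,20)$. So $v=5$ and $\check v=105$. The curve $Z$ consists of ten plane quintics and has $50$ triple points. Thus $e-g-n=10-60-50=-100=v-\check v$, which is half of the Euler number $-200$.

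For the octic, $\check b=6$, $b=104$ and $(a_0,a_1,a_2,a_3)=(0,0,3,17)$. So $v=6$ and $\check v=90$. The curve $Z$ consists of eight curves of genus three, three curves of genus nine and twelve rational curves, and it has $56$ triple points. The rational curves come in three sets of four, each set being the intersection of two components of $D_0$, so here $\Gamma$ has multiple edges. We get $e-g-n=23-51-56=-84=v-\check v$, which is half of the Euler number $-168$.

\end{document}
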